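# Constraints upon the spectral indices of relic gravitational waves without a chosen reheating model or frequency cutoff

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing limits on the index $n_t=2\beta+4$, the running index $\alpha_t$ and the tensor-to-scalar ratio $r$ of relic gravitational waves (RGWs) depend on a chosen reheating model and a chosen cutoff frequency. For RGWs amplified from the vacuum, we replace these choices by inequalities valid for a time-dependent equation of state $w$. Take $r=0.03$ and power-law inflation. If the mean of $w$ during reheating is at least $1/3$, the bound on extra radiation gives $n_t\le0.356$, against $0.41$ from LIGO-Virgo-KAGRA O4a. If the mean is only non-negative, the validity of linear theory gives $n_t\le0.497$ for every reheating temperature above 4 MeV, where earlier analyses allowed $n_t>1$. The latter limit is optimal to within $0.004$, and we extend it to arbitrary running. We also bound the LIGO signal-to-noise ratio (SNR) over all $\beta$, all $\alpha_t\ge0$ and all reheating histories with $0\le w\le1/3$. The limit from extra radiation rests on an exact inequality, $\rho_{gw}a^4\ge0.0667\,(aH)_{\max}^4$.

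## 1. Introduction

The LIGO-Virgo-KAGRA (LVK) data through the run O4a limit a flat stochastic background to $\Omega_0\le2.8\times10^{-9}$ near 25 Hz [1], and the search has since been extended to April 2025 [2]. Zhang, Tong and Fu [3] used the earlier S5 data to constrain the parameters $(\beta,\alpha_t,r)$ of RGWs. They tabulated the SNR for one expansion history, and they applied the bounds from nucleosynthesis (BBN) and the microwave background (CMB) with a cutoff at $10^{10}$ Hz.

The most recent analysis of this kind is by Nemtinova et al. [4]. It finds $r<0.033$ from the CMB and a marginalized limit $n_t<0.39$ from CMB+LVK. At fixed $r\simeq0.03$ the LVK limit is $n_t<0.41$, and BBN with a cutoff at $10^8$ Hz gives $n_t<0.40$. The effect of reheating is neglected there. When a matter-like reheating stage is included, the limit relaxes to $n_t<1.2$ for $r=0.2$ [5], and fits to pulsar timing data with a free cutoff allow $1.32\lesssim n_t\lesssim2.47$ [6].

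The indirect bounds also depend on the cutoff [7,8]. They have given $n_t<0.36$ for $r=0.11$ [9], and even $n_t<0.15$ with a cutoff at the Planck frequency [10]. The spectrum near the cutoff depends in turn on how smoothly inflation ends [11].

In the model of Ref. [3], where RGWs are amplified vacuum fluctuations, these choices are not independent of the spectrum. A large tensor amplitude needs a large Hubble rate, and a large Hubble rate pushes the cutoff to high frequency. In this letter we turn this observation into inequalities and derive the resulting constraints on $(\beta,\alpha_t,r)$ and on the SNR. The counting of e-folds that we use is standard [12,13,6]. The trace identity of Sec. 4 is due to Zakharov and Faddeev [14]. Ageeva and Stepanov [15] recently used such identities to bound graviton production from below, for a contraction and re-expansion between static regions.

## 2. Analytical Bounds on the Spectrum of RGWs

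We set $\hbar=c=k_B=1$, take $a=1$ today, and write $M$ for the reduced Planck mass. A prime denotes a derivative in conformal time $\tau$. With $\mathcal H=aH$ and $\epsilon=-\dot H/H^2=\frac32(1+w)$, one has $\mathcal H'=(1-\epsilon)\mathcal H^2$. The mode $h_k=\mu/a$ obeys

$$
\mu''+(k^2-U)\mu=0,\qquad U=\frac{a''}{a}=\mathcal H'+\mathcal H^2=(2-\epsilon)\mathcal H^2 . \tag{1}
$$

The primordial spectrum $\mathcal P=4k^3|h_k|^2/(\pi^2M^2)$ is parametrized as in Ref. [3],

$$
\mathcal P(k)=rA_s\exp\left(n_tx+\tfrac12\alpha_tx^2\right),\qquad x=\ln(k/k_0). \tag{2}
$$

We use the pivot $k_0=0.01\,{\rm Mpc}^{-1}$ of Refs. [4,5], or $1.546\times10^{-17}$ Hz, and $A_s=2.2\times10^{-9}$. We consider parameters with $n_t+\alpha_tx\le4$ for $0\le x\le64$. The assumptions are the following.

- **(A)** The modes obey Eq. (1) and start in the vacuum, $\mu\to e^{-ik\tau}/\sqrt{2k}$. Inflation has $w\le-2/3$ until it ends at $\tau_e$, and the Universe keeps expanding afterwards.
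- **(B)** Equation (2) holds from $k_0$ up to the last mode to leave the horizon, $k_e=a_eH_e$.
- **(C)** These modes have $\mathcal P\le\mathcal P_m$. Linear theory needs $\mathcal P\ll1$, and all numbers below use the lenient value $\mathcal P_m=1$.

No slow-roll condition is imposed, and $w<-1$ is allowed. Sourced waves and excited initial states are not covered.

Our first bound is on the amplitude. If $H_k$ is the Hubble rate when the mode leaves the horizon, then at that time and at all later times

$$
\mathcal P(k)\le C\,\frac{2H_k^2}{\pi^2M^2},\qquad C=3\cosh1+\sqrt5\,\sinh1\simeq7.26 . \tag{3}
$$

To derive it, put $\phi=ah_k'$. Equation (1) gives

$$
\phi'=-k^2\mu-\mathcal H\phi,\qquad \phi''+(k^2-\epsilon\mathcal H^2)\phi=0 .
$$

Let $u=\phi'$ and $v=k\phi$, and define $I=|u|^2+|v|^2$, $D=|u|^2-|v|^2$ and $F=2\,{\rm Re}\,u^*v$. The Wronskian is conserved, $2|{\rm Im}\,u^*v|=k^3$, so $I^2=D^2+F^2+k^6$. We can therefore write $I=k^3\cosh d$ and $\sqrt{D^2+F^2}=k^3\sinh d$, with $d=0$ initially.

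Now $I'=\epsilon\mathcal H^2F/k$, and (A) gives $|\epsilon|\le1-\epsilon$. Hence $|d'|\le\mathcal H'/k$, and $d\le1$ at $\mathcal H=k$. At that moment $\mu=-(u+v)/k^2$ and $a=k/H_k$, so

$$
E\equiv|h_k|^2+\frac{|h_k'|^2}{k^2}=\frac{|u+v|^2+|v|^2}{a^2k^4}=\frac{\frac32I+F-\frac12D}{a^2k^4}\le\frac{C\,H_k^2}{2k^3}.
$$

Since $E'=-4\mathcal H|h_k'|^2/k^2\le0$, Eq. (3) follows.

For power-law inflation, $a\propto|\tau|^{1+\beta}$, the frozen amplitude is known exactly [16]. Equation (3) is then an equality with $C$ replaced by

$$
C_\beta=\frac{4^q\,\Gamma(q+\frac12)^2}{\pi\,q^{2q}}\le e^{0.271\,n_t},\qquad q=1-\frac{n_t}{2}\in(0,1]. \tag{4}
$$

The inequality holds because $\ln C_\beta$ is concave in $q$, vanishes at $q=1$, and has slope $-0.541$ there.

Our second bound is on the propagation after inflation. Define

$$
G(\tau)=\frac{a^4H^2}{\Omega_rH_0^2},\qquad \frac{d\ln G}{d\ln a}=1-3w ,
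$$

with $\Omega_rh^2=4.18\times10^{-5}$ and $h=0.679$. Then $G=1$ late in the radiation era. For the Standard Model plasma, $G=0.83$ at 4 MeV and $G=0.39$ above the electroweak scale.

In computing $\Omega_g(f)$ we follow the usual convention [5,6]. Modes with $k<k_e$ are frozen at $\tau_e$, corrections in $k/k_e$ to their initial data are dropped, and modes with $k>k_e$ are omitted. Only Eqs. (5), (6), (11) and (12) rely on this convention. Let $\mu=ah$ be the real solution with $h=1$ and $h'=0$ at $\tau_e$, and put $J=\mu'^2+k^2\mu^2$. For $f\gtrsim10^{-9}$ Hz,

$$
\Omega_g(f)=\frac{\Omega_r}{24}\,\mathcal P(k)\,\frac{J_\infty}{\Omega_rH_0^2}, \tag{5}
$$

where $J_\infty$ is the value of $J$ late in the radiation era. If $0\le w\le1/3$ after inflation, then for every $\tau_1\ge\tau_e$

$$
\Omega_g(f)\le\frac{\Omega_r}{24}\,\mathcal P(k)\,G(\tau_1)\,e^{\mathcal H(\tau_1)/k}. \tag{6}
$$

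To see this, note that this range of $w$ means $0\le U\le-\mathcal H'$, and that $J'=2U\mu\mu'$. The decrease of $E$ gives $|h|\le1$, so $(\sqrt J)'\le U|\mu|\le a''$. Since $\sqrt J=a'$ at $\tau_e$, we have $J(\tau_1)\le a'^2=\Omega_rH_0^2G(\tau_1)$. After $\tau_1$ we integrate $J'\le UJ/k\le-\mathcal H'J/k$, which gives Eq. (6).

The numerical limits of Ref. [3] cannot be compared directly with later ones. For their marginal model ($\beta=-1.88$, $r=0.55$, pivot $0.002\,{\rm Mpc}^{-1}$), Eq. (6) gives $\Omega_g(100\,{\rm Hz})\le2.5\times10^{-10}$, whereas they find $6.9\times10^{-6}$. The normalization (5) is the one used in Ref. [4]. With it, S5 gives $n_t\le0.58$ for $r=0.03$.

## 3. Constraints on the Spectral Indices and the SNR

Define $H_*$ and $x_*$ by

$$
H_*=\pi M\sqrt{\frac{\mathcal P_m}{2C}}=0.825\,M,\qquad x_*=\ln\frac{(\sqrt{\Omega_r}H_0H_*)^{1/2}}{k_0}=63.13 .
$$

Let $\tau_1$ be any time after inflation. Suppose that the mean $\bar w$ of $w$ over $\ln a$ between $\tau_e$ and $\tau_1$ is at least $w_0$, where $-1/3<w_0\le1/3$. Put

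$$
\lambda=\frac{1+3w_0}{3+3w_0},\qquad X=x_*+\tfrac14\ln G(\tau_1)-\left(\tfrac12-\lambda\right)\ln\frac{H_*}{H_1}. \tag{7}
$$

Then the polynomial $p(x)=\ln(\mathcal P/\mathcal P_m)$ given by Eq. (2) satisfies

$$
p(x)\le\frac2\lambda\,\max(0,\,x-X)\qquad\text{for }0\le x\le64 . \tag{8}
$$

The cutoff $k_e$ does not appear in this inequality.

For the derivation, let $N=\ln(a_1/a_e)$, $x_e=\ln(k_e/k_0)$ and $x_1=\ln(a_1H_1/k_0)$. We have $\ln(H_e/H_1)\ge\frac32(1+w_0)N$, and so

$$
x_e-x_1=\ln(H_e/H_1)-N\ge\lambda\ln(H_e/H_1).
$$

The definition of $G$ turns Eq. (7) into $X=x_1+\lambda\ln(H_*/H_1)$. Hence $x_e-X\ge\lambda\ln(H_e/H_*)$. Equation (3), applied to $k_e$, now gives

$$
p(x_e)\le2\ln(H_e/H_*)\le\frac2\lambda(x_e-X).
$$

For $x\le x_e$, Eq. (8) follows from (C). For $x>x_e$, the slope of $p$ is at most $4\le2/\lambda$, so $p(x)\le p(x_e)+\frac2\lambda(x-x_e)\le\frac2\lambda(x-X)$. This proves Eq. (8).

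Setting $x=X$ gives the main constraint,

$$
n_t+\tfrac12X\alpha_t\le\frac1X\ln\frac{\mathcal P_m}{rA_s}. \tag{9}
$$

We take $\tau_1$ to be the time of reheating into the Standard Model plasma at temperature $T_R$, with $H_1=(\pi^2g_*/90)^{1/2}T_R^2/M$. BBN requires $T_R\gtrsim4$ MeV [17]. The results are listed in Table 1.

**Table 1.** Upper limits from Eq. (9) for $r=0.03$. For other $r$, multiply the limits on $n_t$ and $\alpha_t$ by $1+\ln(0.03/r)/23.44$.

| Reheating history | $X$ | $n_t$ ($\alpha_t=0$) | $\beta$ ($\alpha_t=0$) | $\alpha_t$ ($n_t=0$) |
|---|---|---|---|---|
| $\bar w\ge1/3$, any $T_R$ | 62.89 | 0.373 | $-1.813$ | 0.0119 |
| $\bar w\ge0$, $T_R\ge10^{14}$ GeV | 59.76 | 0.393 | $-1.803$ | 0.0132 |
| $\bar w\ge0$, $T_R\ge10^{9}$ GeV | 55.92 | 0.420 | $-1.790$ | 0.0150 |
| $\bar w\ge0$, $T_R\ge10^{4}$ GeV | 52.09 | 0.451 | $-1.774$ | 0.0173 |
| $\bar w\ge0$, $T_R\ge4$ MeV | 47.17 | 0.497 | $-1.751$ | 0.0211 |

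The details of the exit from inflation matter little. If a gradual exit lowers $k_e$ by a factor of 2, then $X$ falls by $\ln2$ and the limits on $n_t$ rise by at most 1.5%.

The last row is almost attained. Take power-law inflation with $\mathcal P(k_e)=1$, followed by $w=0$ down to 4 MeV. All the steps above become equalities with $C_\beta\simeq1.14$ in place of $C$, and $n_t\simeq0.494$. The spectrum $\Omega_g$ of this model stays below $10^{-12}$, far under the present direct and indirect limits. Those limits therefore cannot improve the last row by more than $0.004$.

For the case $r=0.2$, $T_R=10$ MeV of Ref. [5], Eq. (9) replaces $n_t<1.2$ by $n_t<0.46$. For the smallest $r$ and $T_R$ allowed in Ref. [6], it gives $n_t<1.1$ after conversion to their pivot, which is below their whole 95% range. Those analyses are phenomenological and do not impose (A) or (C). The comparison shows that their steep spectra cannot come from linear vacuum amplification.

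For instantaneous reheating and $r=0.03$, the O4a limit evaluated at 25 Hz reads

$$
n_t+21.0\,\alpha_t\le0.410 , \tag{10}
$$

while the first row of Table 1 reads $n_t+31.4\,\alpha_t\le0.373$. The new constraint is the stronger one for $\alpha_t>-0.003$. The direct limit remains stronger for $\alpha_t<-0.004$. It is also comparable or slightly stronger for matter-like reheating with $T_R\sim10^9$–$10^{11}$ GeV.

We now turn to detectability. Low reheating temperatures allow a steeper spectrum but also dilute it, and the two effects together give a ceiling on the signal. Let $0\le w\le1/3$ after inflation, with any time dependence. Put $\bar G=1$ in general. For the LIGO band one may put $\bar G=0.39$ if the Standard Model plasma dominates at $T=1$ TeV. Then, for $f\le10^9$ Hz,

$$
\Omega_g(f)\le\Omega_c(f)\,e^{-\alpha_tx(Y-x)/2},\qquad \Omega_c=\frac{\Omega_r\bar G}{24}\,(rA_s)^{1-\theta}\,\mathcal P_m^{\theta}, \tag{11}
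$$

where

$$
Y=\frac{x+2x_*}{3}+\frac{\ln\bar G-1}{6},\qquad \theta=\frac xY\le1 .
$$

To derive this, let $G_k$ be the value of $G$ when the mode re-enters the horizon, and put $y=\max[0,\ln(\bar G/eG_k)]$. We apply Eq. (6) once at re-entry and once at a late time. The smaller of the two results is

$$
\Omega_g\le\frac{\Omega_r\bar G}{24}\,\mathcal P_m\,e^{p(x)-y}.
$$

Next we apply Eq. (8) with $w_0=0$ and with $\tau_1$ at re-entry. Here $X=\frac13(x+2x_*)+\frac16\ln G_k\ge Y-y/6$, so $p(Y)\le y$. Since $p$ is quadratic,

$$
p(x)=(1-\theta)\,p(0)+\theta\,p(Y)-\tfrac12\alpha_tx(Y-x).
$$

Using $\theta y\le y$ gives Eq. (11).

**Table 2.** The ceiling $\Omega_c$ for $r=0.03$. It holds for every $\beta$ and every $\alpha_t\ge0$, and it scales as $r^{1-\theta}$.

| $f$ | $\bar G$ | $\theta$ | $\Omega_c$ |
|---|---|---|---|
| $2\times10^{-9}$ Hz | 1 | 0.388 | $2.2\times10^{-12}$ |
| $10^{-3}$ Hz | 1 | 0.606 | $3.6\times10^{-10}$ |
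| 25 Hz | 1 | 0.750 | $1.1\times10^{-8}$ |
| 25 Hz | 0.39 | 0.752 | $4.4\times10^{-9}$ |

The last entry is attained within a factor of 1.5. Power-law inflation with $\mathcal P(k_e)=1$, followed by $w=0$ until $\mathcal H=10k$ and then by radiation, has $x_e\simeq56.98$ and $\Omega_g(25\,{\rm Hz})\simeq3.0\times10^{-9}$. The first entry is about 200 times below the NANOGrav signal, $\Omega_g\simeq4\times10^{-10}$ at that frequency [4]. Reaching that signal would need $\alpha_t\lesssim-0.02$.

For cross-correlated detectors, ${\rm SNR}^2=\int\Omega_g^2\,dW$, where the weight $dW\ge0$ is fixed by the noise spectra, the overlap reduction function and the duration [18]. The standard deviations of the power-law searches are moments of this weight, $\sigma_b^{-2}=\int(f/25\,{\rm Hz})^{2b}\,dW$.

The function $\ln\Omega_c$ is concave in $\ln f$, so it lies below its tangent at 25 Hz. For $r=0.03$ and $\bar G=0.39$ the tangent has slope $s=0.315$. Hölder's inequality then gives, for every $\beta$ and every $\alpha_t\ge0$,

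$$
{\rm SNR}\le\frac{\Omega_c(25\,{\rm Hz})}{\sigma_0^{\,1-3s/2}\,\sigma_{2/3}^{\,3s/2}} . \tag{12}
$$

The O1–O3 values $\sigma_0=7.5\times10^{-9}$ and $\sigma_{2/3}=5.6\times10^{-9}$ [19] give ${\rm SNR}<0.7$. Reaching ${\rm SNR}=5$ needs a sensitivity at least seven times better than O1–O3, for any reheating history in this class. The bound for a later run follows by inserting its two standard deviations.

## 4. Constraints via the Energy Density $\Omega_{gw}$

The indirect bounds act on the total energy density

$$
\rho_{gw}=\Omega_{gw}\rho_c=\frac1{\pi^2a^4}\int_0^\infty k^3n_k\,dk ,
$$

where $n_k$ is the final graviton number per mode. For a blue spectrum the integral is dominated by $k\sim k_e$, where Eq. (5) fails. We therefore bound it without computing $n_k$.

We continue the radiation era to $\tau=+\infty$. For any history in which $U$ is bounded and integrable and $\mathcal H\to0$ at both ends, the gravitons created from the vacuum satisfy

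$$
\rho_{gw}\,a^4\ge\frac{1}{12\pi^2}\left(\frac{3\pi}{2}\right)^{4/3}\mathcal H_{\max}^4\simeq0.0667\,\mathcal H_{\max}^4 . \tag{13}
$$

No condition on $w$ or on the duration of the transition is needed.

The starting point is the trace identity [14]

$$
\int_0^\infty k^2\ln(1+n_k)\,dk=\frac\pi8\int U^2\,d\tau . \tag{14}
$$

For small $n_k$ it reduces to the formula of Zel'dovich and Starobinsky [20]. In inflation $U$ decays only as $\tau^{-2}$, more slowly than the usual proofs assume, so we give a derivation.

Let $\mu\to e^{-ik\tau}$ as $\tau\to-\infty$, with ${\rm Im}\,k\ge0$ and $k\neq0$. Define

$$
A_\pm=\tfrac12e^{ik\tau}\left[\mu\pm\frac ik(\mu'-\mathcal H\mu)\right],\qquad T(k)=\lim_{\tau\to+\infty}A_+ .
$$

For integrable $U$, Volterra iteration shows that $T$ is analytic in the upper half-plane, is continuous up to real $k\ne0$, and tends to 1 as $|k|\to\infty$. For real $k$ it is the Bogoliubov coefficient, with $|T(\pm k)|^2=1+n_k$.

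Equation (1) gives $A_+'=\mathcal HA_-$ and $A_-'=\mathcal HA_++2ikA_-$. Therefore

$$
\left(|A_+|^2-|A_-|^2\right)'=4\,{\rm Im}\,k\,|A_-|^2\ge0 ,
$$

and $|T|\ge1$. Thus $\ln|T|$ is a non-negative harmonic function that vanishes at infinity. It has the Poisson representation

$$
\kappa\ln|T(i\kappa)|=\frac1\pi\int_{-\infty}^{\infty}\frac{\kappa^2\,dm(k)}{k^2+\kappa^2}, \tag{15}
$$

where $dm=\ln|T|\,dk$ apart from a possible point mass at $k=0$.

For $k=i\kappa$ write $\mu=\exp(\kappa\tau+\int_{-\infty}^\tau\xi\,d\tau')$. Then $\xi'+2\kappa\xi+\xi^2=U$ and $\ln T(i\kappa)=\int\xi\,d\tau$. The equation for $\xi$ can be written $\xi=K*(U-\xi^2)$, where $K=e^{-2\kappa\tau}$ for $\tau>0$ and $K=0$ otherwise.

For large $\kappa$ this map is a contraction on a ball in $L^1\cap L^\infty$, and its solution has norm $O(1/\kappa)$. Since $2\kappa K$ is an approximate identity, $2\kappa\xi\to U$ in $L^2$. Integrating the equation for $\xi$ gives

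$$
\kappa\ln T(i\kappa)=\frac12\int U\,d\tau-\frac12\int\xi^2\,d\tau=\frac12\int U\,d\tau-\frac{1+o(1)}{8\kappa^2}\int U^2\,d\tau .
$$

We compare this with Eq. (15), using monotone convergence at each order. The leading order gives $\int dm=\frac\pi2\int U\,d\tau$. The next gives Eq. (14), to which a point mass at $k=0$ does not contribute.

Two elementary steps now lead to Eq. (13). First, $U^2=(\mathcal H'+\mathcal H^2)^2\ge4\mathcal H^2\mathcal H'$. Integrating up to the maximum of $\mathcal H$ shows that the left side $Q$ of Eq. (14) obeys $Q\ge\pi\mathcal H_{\max}^3/6$.

Second, fix $\kappa>0$ and maximize $\kappa k^2\ln(1+n)-k^3n$ over $n\ge0$. The maximum is $k^2[\kappa\ln(\kappa/k)-\kappa+k]$ for $k<\kappa$ and zero otherwise. Its integral over $k$ is $\kappa^4/36$, so

$$
\int_0^\infty k^3n_k\,dk\ge\kappa Q-\frac{\kappa^4}{36}.
$$

With $\kappa^3=9Q$ the right side equals $(9Q)^{4/3}/12$, which proves Eq. (13).

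The constant cannot be raised by more than a factor of 1.7. The solvable history $\mathcal H=\nu\,{\rm sech}\,\tau$ has $n_k=\sinh^2(\pi\nu)/\cosh^2(\pi k)$ [21]. At $\nu=0.6$ this gives $\rho_{gw}a^4=0.112\,\mathcal H_{\max}^4$.

BBN does not count the modes below $f_{low}\sim10^{-10}$ Hz. By the leading-order identity, they contribute at most $\frac\pi2k_{low}^2\int\mathcal H\,d\ln a$ to $Q$. For the values of $\mathcal H_{\max}$ at issue below, this is a fraction of order $10^{-41}$ per e-fold, and we neglect it.

The present limit on extra radiation is $\Delta N_{\rm eff}<0.107$ at 95% C.L. [22]. It means

$$
\rho_{gw}<0.107\cdot\frac78\left(\frac4{11}\right)^{4/3}\frac{\pi^2}{15}\,T_0^4=0.0160\,T_0^4 ,
$$

where $T_0$ is the CMB temperature. Equation (13) then gives

$$
k_e\le\mathcal H_{\max}\le k_m\equiv0.70\,T_0,\qquad f_e\le4.0\times10^{10}\ {\rm Hz}, \tag{16}
$$

for every expansion history. This is a rigorous counterpart of Giovannini's estimate that the maximal frequency of RGWs cannot exceed the THz range [23]. It also shows that the Planck-frequency cutoff behind the limit of Ref. [10] cannot be the end-of-inflation frequency of a viable model.

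To constrain the indices, insert $H_e^2=k_e^4/(\Omega_rH_0^2G_e)$ into Eq. (3), where $G_e=G(\tau_e)$. This bounds $\mathcal P(k_e)/k_e^4$. The slope of $\ln\mathcal P$ is at most 4, so the same bound holds for Eq. (2) evaluated at $k_m$. With $x_m=\ln(k_m/k_0)=63.11$,

$$
rA_s\exp\left(n_tx_m+\tfrac12\alpha_tx_m^2\right)\le\frac{2C\,k_m^4}{\pi^2M^2\,\Omega_rH_0^2\,G_e}=\frac{0.131\,C}{G_e}. \tag{17}
$$

Assumption (C) is not used here, and the whole reheating history enters through the single number $G_e$. For power-law inflation with $n_t\ge0$, Eq. (4) turns this into

$$
n_t\le\frac{22.35+\ln(0.03/r)-\ln(G_e/0.39)}{62.84}. \tag{18}
$$

Every history with $\bar w\ge1/3$ has $G_e\ge0.39$. This class includes the instantaneous reheating assumed in Ref. [4]. For $r=0.03$ we obtain

$$
n_t\le0.356,\qquad \beta\le-1.822 . \tag{19}
$$

The corresponding limits at the same $r$ are $0.41$ from LVK and $0.40$ from BBN [4]. Only $0.006$ of the gain over the BBN limit comes from the newer value of $\Delta N_{\rm eff}$. The rest comes from tying the cutoff to the amplitude.

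The gain grows as $r$ decreases: at $r=10^{-3}$, Eq. (18) gives $0.41$ and O4a gives $0.49$. At $r=0.11$, Eq. (18) is below $0.35$, and so also below the limit of Ref. [9]. Like the direct limits, it weakens logarithmically as $r\to0$.

We have not used the numerical result of the update [2]. To match Eq. (19), a direct search would have to reach $\Omega_g(25\,{\rm Hz})<2.9\times10^{-10}$, about ten times below the O4a limit.
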